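\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\wP}{\mathsf p}
\newcommand{\wU}{\mathsf u}
\newcommand{\wV}{\mathsf v}
\newcommand{\wS}{\mathsf s}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Symbolic determinants of bounded rank are not closed under approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in characteristic zero, a limit of symbolic determinants with coefficient matrices of rank at most two need not be a symbolic determinant with coefficients of any bounded rank. The closure theorem known for rank one therefore fails in every higher rank. It also fails for Pfaffians with coefficients of rank two. Quantitatively, an explicit polynomial in $N$ variables is a limit of determinants with total coefficient rank below $2N$, while its exact representations, of whatever size, need total rank $\Omega(N^{1+1/38})$.
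\end{abstract}

\maketitle

\section{Introduction}

A symbolic determinant is a polynomial of the form $\det(A_0+x_1A_1+\dots+x_NA_N)$. Valiant \cite{V} showed that every polynomial can be written in this way, and such expressions are now a basic model of algebraic computation. Geometric complexity theory \cite{MS} studies their limits, and it is a central problem to decide how much is gained by passing to a limit \cite{DL}.

We consider this problem when the ranks of $A_1,\dots,A_N$ are bounded. Coefficients of rank one arise from bipartite matching and linear matroid intersection, and skew-symmetric coefficients of rank two arise from general matching and linear matroid parity \cite{Lo}. Chatterjee, Ghosh, Gurjar, and Raj \cite{CGGR} proved that determinants with rank one coefficients are closed under approximation, extending the theorem of Lin and Sturmfels \cite{LS} that the principal minor map has closed image; see also \cite[Section 4.5]{DL}. Their theorem leaves open every higher rank, beginning with the skew-symmetric case of rank two. We answer all of these questions negatively in characteristic zero.

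Our main example is the polynomial $P_n$ in $n^2$ variables of Landsberg, Manivel, and Ressayre \cite{LMR}. They showed that it is a limit of $n\times n$ determinants without being one; see \cite{Sh} for recent work on such gaps in matrix size. The approximating matrices contain each variable at most twice. We prove that every exact representation of $P_n$, however large, has coefficients of average rank $\Omega(n^{1/19})$. The same bound holds for determinantal representations of the Pfaffian. Lower bounds on the number of occurrences of a variable were known for other polynomials, notably the permanent \cite{AJ,HJ}, but to our knowledge none of them separates exact from approximate representations.

Section \ref{prelim} introduces the polynomials and their approximations. In Section \ref{restrictions} we restrict them to a family with generic parameters on the edges of a complete graph. Section \ref{traces} contains the main step, which turns any representation of small rank into a system of trace identities for a few small matrices. We show in Section \ref{determinants} that these identities are inconsistent, and in Section \ref{skew} we adapt the argument to skew-symmetric representations.

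\section{Preliminaries}\label{prelim}

\subsection{Symbolic determinants}
Throughout, $\F$ is a field of characteristic zero.

\begin{definition}
A \emph{determinantal representation} of $f\in\F[x_1,\dots,x_N]$ is an identity
\[f=\det(A_0+x_1A_1+\dots+x_NA_N)\]
with square matrices $A_i$ over $\F$. A \emph{Pfaffian representation} is defined in the same way, with $\Pf$ in place of $\det$ and with all $A_i$ skew-symmetric. The \emph{rank of $x_i$} is the rank of $A_i$, and the \emph{total rank} is the sum of the ranks of $x_1,\dots,x_N$.

An \emph{approximate} representation of $f$ is a representation over $\F(\varepsilon)$ of a polynomial whose coefficients are regular at $\varepsilon=0$ and which specializes there to $f$.
\end{definition}

There is no restriction on $A_0$ or on the size of the matrices. A variable that occurs in at most $k$ entries has rank at most $k$, so our lower bounds apply to the \emph{read-$k$ determinants} of \cite{AJ}. Multiplying $f$ by a nonzero scalar has no effect on the ranks needed, since we may scale a row, or a row and the corresponding column.

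We will read off information from a representation using the classical cycle expansion. Let $K=(K_{ij})$ be an $m\times m$ array of $R\times R$ blocks, and let $X$ be block diagonal with blocks $x_1I,\dots,x_mI$. Then $-\log\det(I-KX)=\sum_{d\geq1}\tr((KX)^d)/d$. If $V\subseteq[m]$ has size $d\geq 3$, the coefficient of $x_V=\prod_{i\in V}x_i$ in this series is therefore
\begin{equation}\label{cyclesum}
\sum \tr(K_{v_1v_2}K_{v_2v_3}\cdots K_{v_dv_1}),
\end{equation}
where the sum runs over the $(d-1)!$ directed Hamiltonian cycles on $V$.

\subsection{Pfaffian basics}
For even $n$, write $\Pf_n$ for the Pfaffian of an $n\times n$ skew-symmetric matrix $Y$ of variables. For odd $n$, let $\pi(Y)$ be the column vector whose $i$th entry is $(-1)^{i-1}$ times the Pfaffian of $Y$ with row and column $i$ deleted. It satisfies the standard identities $Y\pi(Y)=0$ and $\adj Y=\pi(Y)\pi(Y)^T$.

\begin{definition}
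Let $n$ be odd. Let $Y,Z,S,W$ be $n\times n$ matrices in disjoint sets of variables, with $Y$ and $Z$ skew-symmetric, $S$ symmetric, and $W$ arbitrary. We set
\[P_n=\pi(Y)^TS\,\pi(Y),\qquad T_n=\pi(Y)^TW\pi(Z).\]
\end{definition}

\begin{example}\label{approx}
Since $\det Y=0$, expansion to first order gives
\[\det(Y+\varepsilon S)=\varepsilon P_n+O(\varepsilon^2),\qquad
\Pf\begin{pmatrix}Y&\varepsilon W\\-\varepsilon W^T&Z\end{pmatrix}=\varepsilon T_n+O(\varepsilon^2).\]
After dividing by $\varepsilon$, we obtain an approximate determinantal representation of $P_n$ and an approximate Pfaffian representation of $T_n$. In both, each variable occurs in at most two entries.

The first is the degeneration of \cite{LMR}. The second is a Newton degeneration of the Pfaffian in the sense of \cite{GMQ}: the monomials of $T_n$ are the perfect matchings of the complete graph on $2n$ vertices that cross a fixed odd cut exactly once.
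\end{example}

We write $J$ for a direct sum of copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with size determined by context. For a square matrix $M$ of even size, put $M^*=JM^TJ^{-1}$. This operation is a linear involution that reverses products and preserves traces. On $2\times2$ matrices it is the adjugate, so it exchanges the matrix units $E_{11}$ and $E_{22}$.

\section{Generic restrictions}\label{restrictions}

In this section we replace $\Pf_n$, $P_n$, and $T_n$ by restrictions that can be treated together. Consider triples $(h,h',c)$ consisting of two $2\times 2$ matrices and a scalar. To each of our three polynomials we attach a vector space $\Theta$ of such triples:
\[\text{case $\Pf$: } h'=0,\ c=0;\qquad \text{case $P$: } h'=h;\qquad \text{case $T$: all triples.}\]

\begin{definition}
Let $m$ be even, and let $\theta$ assign an element $\theta_{ij}=(h_{ij},h'_{ij},c_{ij})$ of $\Theta$ to each pair $i<j$ in $[m]$. Let $\one$ denote an all-ones column vector. Define $m\times m$ arrays $H,H',C$ of $2\times2$ blocks, with zero diagonal blocks, by
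\[H_{ij}=h_{ij},\quad H_{ji}=h_{ij}^*,\qquad H'_{ij}=h'_{ij},\quad H'_{ji}=(h'_{ij})^*,\qquad C_{ij}=C_{ji}=c_{ij}\one\one^T\qquad(i<j).\]
Let $X$ be block diagonal with blocks $x_iI_2$. Form the power series $\delta=\det(I-HX)^{1/2}$, with constant term $1$, and the vector $w=X(I-HX)^{-1}\one$. Define $\delta'$ and $w'$ similarly from $H'$, and put
\[g_\theta=\delta\delta'\,(1+w^TCw').\]
We call $\theta$ \emph{generic} if the coordinates in $\Theta$ of all the $\theta_{ij}$ are algebraically independent over $\F$. In that case $\mathbb K$ denotes an algebraic closure of $\F(\theta)$.
\end{definition}

\begin{lemma}\label{restrict}
Let $n\geq8$ and $m=2\lfloor n/8\rfloor$. Suppose that $\Pf_n$, $P_n$, or $T_n$ has a determinantal or Pfaffian representation of total rank $t$. Then, for generic $\theta$ in the corresponding case, $g_\theta$ has a representation of the same kind over $\mathbb K$ in which every variable has rank at most $32t/n^2$.
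\end{lemma}

\begin{proof}
Call a pair in $[n]$ light if the corresponding variable of $Y$ has rank at most $16t/n^2$. Fewer than $n^2/16$ pairs are not light, so every set of at least $n/2$ indices contains a light pair. We may therefore choose $m$ disjoint light pairs. Permuting the indices changes our polynomials at most by a sign. We may thus assume that these pairs are $\{2i-1,2i\}$ if $n$ is even and $\{2i,2i+1\}$ if $n$ is odd, for $i\in[m]$. In case $T$ we do the same for $Z$.

The matrix $HJ$ is skew-symmetric. Also $H$ is invertible, as we see by specializing $h_{ij}$ to the identity on a perfect matching and to zero elsewhere. Hence
\[\Lambda=J(H^{-1}-X)\]
is skew-symmetric, and $x_i$ occurs only in its entries $(2i-1,2i)$ and $(2i,2i-1)$. Comparing squares and constant terms gives $\Pf\Lambda=\lambda\delta$, where $\lambda=\Pf(JH^{-1})\neq0$. In case $\Pf$ we have $g_\theta=\delta$, and it suffices to substitute $Y=\Lambda\oplus J$.

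In the other cases substitute
\[Y=\begin{pmatrix}0&-q^T\\q&\Lambda\end{pmatrix}\oplus J,\qquad q=-JH^{-1}\one.\]
The vector $\pi(Y)$ lies in the kernel of $Y$ and has first entry $\Pf\Lambda$. Since $-\Lambda^{-1}q=(I-HX)^{-1}\one=\one+Hw$, its first $2m+1$ entries are
\[\lambda\delta\,G\begin{pmatrix}1\\w\end{pmatrix},\qquad\text{where }G=\begin{pmatrix}1&0\\\one&H\end{pmatrix},\]
and its other entries vanish. Define $\lambda'$ and $G'$ from $H'$, and in case $T$ make the analogous substitution for $Z$. For $W$ or $S$ substitute the constant matrix
\[(\lambda\lambda')^{-1}(G^T)^{-1}\begin{pmatrix}1&0\\0&C\end{pmatrix}(G')^{-1},\]
padded with zeros. This matrix is symmetric in case $P$. The resulting polynomial is $g_\theta$. Each $x_i$ enters through one light variable of $Y$ and at most one of $Z$, which gives the bound on its rank.
\end{proof}

Next we compute certain finite differences of the coefficients of $\log g_\theta$. Their directions will be recorded by words.

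\begin{definition}\label{words}
The \emph{letters} are the following elements of $\Theta$, where $\alpha,\beta\in\{1,2\}$:
\begin{align*}
\text{case $\Pf$:}\quad& e_{\alpha\beta}=(E_{\alpha\beta},0,0);\\
\text{case $P$:}\quad& e_{\alpha\beta}=e'_{\alpha\beta}=(E_{\alpha\beta},E_{\alpha\beta},0),\quad z=(0,0,1);\\
\text{case $T$:}\quad& e_{\alpha\beta}=(E_{\alpha\beta},0,0),\quad e'_{\alpha\beta}=(0,E_{\alpha\beta},0),\quad z=(0,0,1).
\end{align*}
We also use a \emph{blank} symbol $\circ$. The reversal of a word $\omega$ is denoted by $\omega^\dagger$. We name the words
\[\wP=e_{11}e_{22},\qquad \wU=e_{12}e_{11},\qquad \wV=e_{21}e_{22},\qquad \wS=z\,e'_{22},\]
and define $\wP',\wU',\wV'$ using primed letters.

Fix $R\geq1$. A word $\omega=\sigma_1\cdots\sigma_{2\ell}$ in the letters $\sigma_r=(h_r,h'_r,c_r)$ is \emph{admissible} if $2\leq\ell\leq4R+4$. Its \emph{value} is
\[\tau(\omega)=\tr h(\omega)+\tr h'(\omega),\qquad\text{where } h(\omega)=h_1h_2^*h_3h_4^*\cdots h_{2\ell-1}h_{2\ell}^*\]
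and $h'(\omega)$ is defined in the same way. In cases $P$ and $T$ we admit one more word,
\[\omega_0=\wP^R\,\wS\,(\wP')^R\,e'_{11}\,{\circ},\]
with value $\tau(\omega_0)=-2$ in case $P$ and $\tau(\omega_0)=-1$ in case $T$.
\end{definition}

\begin{example}\label{values}
We have $h(\wP)=E_{11}$, $h(\wP^\dagger)=E_{22}$, $h(\wU)=E_{12}$, and $h(\wV)=E_{21}$. Hence the admissible powers of $\wP$ and the word
\[\omega_1=\wP^R\,\wU\,(\wP^\dagger)^R\,\wV\]
have value $1$ in cases $\Pf$ and $T$, and value $2$ in case $P$. In case $T$ their primed versions also have value $1$. Every admissible word that contains $z$, other than $\omega_0$, has value $0$.
\end{example}

Let $\kappa_V(\theta)$ be the coefficient of $x_V$ in $-\log g_\theta$. It is a polynomial over $\mathbb Q$ in the $\theta_{ij}$ with $i,j\in V$.

\begin{lemma}\label{differences}
Let $\omega=\sigma_1\cdots\sigma_d$ be admissible. Let $V=\{v_1,\dots,v_d\}$ consist of distinct indices such that those in odd positions are smaller than those in even positions, and put $v_{d+1}=v_1$. For each $r$ with $\sigma_r\neq\circ$, apply to $\kappa_V$ the difference operator $\varphi(\theta_e)\mapsto\varphi(\theta_e+\sigma_r)-\varphi(\theta_e)$ at the edge $e=\{v_r,v_{r+1}\}$. The result is the constant $\tau(\omega)$.
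\end{lemma}

\begin{proof}
We have
\[-\log g_\theta=-\tfrac12\log\det(I-HX)-\tfrac12\log\det(I-H'X)-\log(1+w^TCw').\]
In $w^TCw'$, each term has degree in $\theta$ one less than its degree in $x$.

Suppose first that $\omega$ has no blank. The third summand contributes a polynomial of degree at most $d-1$ to $\kappa_V$, which the $d$ differences annihilate. Expand the first summand by \eqref{cyclesum}. Only the two orientations of the cycle $v_1\cdots v_d$ survive. Their products are exchanged by $*$, so each has trace $\tr h(\omega)$. The second summand similarly gives $\tr h'(\omega)$.

Now let $\omega=\omega_0$. The difference in direction $z$ annihilates the first two summands. The $d-1$ differences also annihilate the contribution of $(w^TCw')^j$ for $j\geq2$. The coefficient of $x_V$ in $w^TCw'$ is a sum over directed Hamiltonian paths with one marked edge. The marked edge carries a block of $C$, the edges on one side carry blocks of $H$, and those on the other side carry blocks of $H'$.

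Only the two orientations of the path $v_1\cdots v_d$ survive, marked at the edge labeled $z$. Read outward from that edge, the product of blocks of $H$ toward $v_1$ becomes $h(\wP^R)^*=E_{22}$, and the product of blocks of $H'$ toward $v_d$ becomes $E_{22}^*E_{11}^RE_{11}=E_{11}$. This orientation contributes $(\one^TE_{22}\one)(\one^TE_{11}\one)=1$. The other orientation exchanges $H$ and $H'$, and contributes $1$ in case $P$ and $0$ in case $T$. With the minus sign in front of the logarithm, we obtain $\tau(\omega_0)$.
\end{proof}

\section{Constructing trace identities}\label{traces}

Suppose that $g_\theta=\det(I-KX)$ with blocks of small size. We would like to apply the differences of Lemma \ref{differences} to \eqref{cyclesum}. There are two obstacles: a change in one $\theta_{ij}$ may change every block of $K$, and different edges carry unrelated blocks. The next two lemmas remove these obstacles in turn.

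The first lemma is a version, for transcendence degree, of the conditioning arguments of \cite{Mo,RT} and of the conditional independence of entries in exchangeable arrays \cite{Al}.

\begin{lemma}\label{independence}
Let $\theta$ be generic. For each pair $e\subseteq[m]$, let $\bb_e$ be a tuple of at most $\rho$ elements of $\mathbb K$ that includes the coordinates of $\theta_e$. Let $s\geq2$, and assume that $m\geq256s^3\rho^2$. Then there are a set $\Gamma\subseteq[m]$ of size $s$ and an algebraically closed field $\F\subseteq k\subseteq\mathbb K$ such that:
\begin{enumerate}
\item for each pair $e\subseteq\Gamma$, the coordinates of $\theta_e$ are algebraically independent over $k$;
\item the transcendence degree over $k$ of $(\bb_e)_{e\subseteq\Gamma}$ is the sum of those of the individual $\bb_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pair $e$ and a set $\Pi$ disjoint from it, let $k(e,\Pi)$ be the field generated over $\F$ by the $\bb_f$ with $f\subseteq e\cup\Pi$ and $f\neq e$. Let $d(e,\Pi)$ be the transcendence degree of $\bb_e$ over this field. It is an integer between $0$ and $\rho$ that does not increase when $\Pi$ grows. Let $\eta(t)$ be its average over all $(e,\Pi)$ with $|\Pi|=t$. Taking $4s\rho$ consecutive steps of length $2s-2$, we find $t$ and $u=t+2s-2<8s^2\rho$ with
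\[\eta(t)-\eta(u)\leq\frac1{4s}.\]

Choose disjoint sets $\Pi$ and $\Gamma_0$ of sizes $t$ and $2s$ uniformly at random. For a pair $e\subseteq\Gamma_0$, put $\Pi_e=(\Pi\cup\Gamma_0)\setminus e$. Call $e$ bad if $d(e,\Pi)\neq d(e,\Pi_e)$, or if the coordinates of $\theta_e$ are algebraically dependent over $k(e,\Pi_e)$. For a random pair $e\subseteq\Gamma_0$, the first event has probability at most $1/(4s)$.

To bound the second, condition on the set $\Pi_e$, which has size $u$. The field $k(e,\Pi_e)$ lies in the field $k'$ generated by all $\bb_f$ with $f$ meeting this set, and $k'$ has transcendence degree at most $um\rho$ over $\F$. Since $\theta$ is generic, at most $um\rho$ of the tuples $\theta_f$ are algebraically dependent over $k'$. The pair $e$ is uniform among $\binom{m-u}{2}\geq m^2/8$ possibilities. So the second event has probability at most $8u\rho/m\leq1/(4s)$.

The expected number of bad pairs is thus at most $\binom{2s}2/(2s)<s$. Fix a choice with fewer than $s$ bad pairs. After deleting an element of each, we can choose $\Gamma\subseteq\Gamma_0$ of size $s$ containing no bad pair. Let $k$ be the algebraic closure in $\mathbb K$ of the field generated over $\F$ by the $\bb_f$ with $f\subseteq\Pi\cup\Gamma_0$ and $f\not\subseteq\Gamma$. For each pair $e\subseteq\Gamma$,
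\[k(e,\Pi)\ \subseteq\ k\ \subseteq\ k(\bb_f: f\subseteq\Gamma,\ f\neq e)\ \subseteq\ \overline{k(e,\Pi_e)}.\]
This gives (1). Moreover $\bb_e$ has the same transcendence degree over the two outer fields, and hence over every field between them. Adjoining the $\bb_e$ to $k$ one at a time gives (2).
\end{proof}

For the second lemma, let $\mathcal A$ and $\mathcal B$ be disjoint finite sets. Suppose that a vector $\psi(i,v,j)\in\mathbb K^D$ is given for every triple in $\mathcal A\times\mathcal B\times\mathcal A$ and in $\mathcal B\times\mathcal A\times\mathcal B$. We call a function $\Phi(v_1,\dots,v_{2\ell})$ on $(\mathcal A\times\mathcal B)^\ell$ \emph{locally linear} if, whenever all arguments but $v_r$ are fixed, it is a linear form evaluated at $\psi(v_{r-1},v_r,v_{r+1})$. Here indices are cyclic.

\begin{lemma}\label{twovertices}
Suppose that $|\mathcal A|=|\mathcal B|\geq20D^2L$. Then there are $a\in\mathcal A$ and $b\in\mathcal B$ with the following property. If $2\leq\ell\leq L$ and a locally linear function $\Phi$ on $(\mathcal A\times\mathcal B)^\ell$ vanishes whenever its arguments are distinct, then $\Phi(a,b,\dots,a,b)=0$.
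\end{lemma}

\begin{proof}
In a finite indexed family of vectors in $\mathbb K^D$, call an index \emph{$t$-stable} if its vector lies in the span of those that remain after deleting any set of at most $t$ indices. At most $Dt$ indices fail to be $t$-stable. Indeed, repeatedly delete a set of at most $t$ indices whose removal lowers the dimension of the span. This stops after at most $D$ rounds, and all remaining indices are $t$-stable. Note that a linear form which is nonzero at a $t$-stable index is also nonzero at some index outside any prescribed set of size at most $t$.

For each $(i,j)\in\mathcal B^2$, all but at most $DL$ indices are $L$-stable in the family $(\psi(i,v,j))_{v\in\mathcal A}$. By averaging, some $a\in\mathcal A$ fails to be $L$-stable for at most $DL|\mathcal B|$ pairs $(i,j)$. Say that $i$ and $j$ conflict if $a$ fails for $(i,j)$ or for $(j,i)$. The set $\mathcal B'$ of elements with at most $4DL$ conflicts has size at least $|\mathcal B|/2>9D^2L$. So we may choose $b\in\mathcal B'$ that is $9DL$-stable in the family $(\psi(a,v,a))_{v\in\mathcal B'}$.

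Suppose that $\Phi(a,b,\dots,a,b)\neq0$. Replace the occurrences of $b$, from left to right, by elements $b_1,\dots,b_\ell$ of $\mathcal B'$, keeping $\Phi$ nonzero. When choosing $b_r$ for $r\geq2$, avoid $b_1,\dots,b_{r-1}$ and all elements that conflict with $b_{r-1}$ or $b_1$. This excludes at most $L+8DL\leq9DL$ elements, so it is possible.

Every occurrence of $a$ now lies between two elements that do not conflict. We can therefore replace these occurrences, one at a time, by distinct elements of $\mathcal A$, again keeping $\Phi$ nonzero. All arguments are then distinct, which is a contradiction.
\end{proof}

Given matrices $M_\sigma$ and $N_\sigma$ indexed by the letters and the blank, we write
\[[\sigma_1\cdots\sigma_{2\ell}]=M_{\sigma_1}N_{\sigma_2}\cdots M_{\sigma_{2\ell-1}}N_{\sigma_{2\ell}}.\]
Thus $[\omega\omega']=[\omega][\omega']$ for words of even length.

\begin{prop}\label{transfer}
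There is an absolute constant $c_0$ for which the following holds. Let $R\geq2$ be even, let $m\geq c_0R^{19}$, and let $\theta$ be generic. Suppose that $g_\theta$ has a representation over $\mathbb K$ in which every variable has rank at most $R$. Put $\nu=1$ if it is determinantal and $\nu=2$ if it is Pfaffian. Then there are $R\times R$ matrices $M_\sigma,N_\sigma$ over $\mathbb K$ such that
\begin{equation}\label{identity}
\tr[\omega]+\tr[\omega^\dagger]=\nu\,\tau(\omega)\qquad\text{for every admissible word }\omega.
\end{equation}
If $\nu=2$, we may also take $N_\sigma=M_\sigma^*$ for all $\sigma$.
\end{prop}

\begin{proof}
We have $g_\theta^\nu=\det(A_0+\sum x_iA_i)$, and $\det A_0=1$ because $g_\theta(0)=1$. Factor $A_i=B_iB'_i$, where $B_i$ has $R$ columns and $B'_i$ has $R$ rows. Sylvester's determinant identity gives
\[g_\theta^\nu=\det(I-KX),\qquad K_{ij}=-B'_iA_0^{-1}B_j.\]
If $\nu=2$, skew-symmetry lets us take $B'_i=JB_i^T$, and then $K_{ji}=K_{ij}^*$. In both cases, for $|V|=d\geq3$, the cycle expansion gives
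\begin{equation}\label{relation}
\sum\tr(K_{v_1v_2}\cdots K_{v_dv_1})=\nu\,\kappa_V(\theta),
\end{equation}
with the sum over directed Hamiltonian cycles on $V$.

Set
\[\rho=2R^2+9,\qquad D=200R^2+1,\qquad L=4R+4,\qquad s=40D^2L,\]
and choose $c_0$ so that $256s^3\rho^2\leq c_0R^{19}$ for all $R$. Apply Lemma \ref{independence} to the tuples $\bb_{ij}=(K_{ij},K_{ji},\theta_{ij})$, obtaining $\Gamma$ and $k$. For each pair $e\subseteq\Gamma$, let $\mathcal X_e$ be the irreducible affine variety over $k$ with generic point $\bb_e$. The product of the $\mathcal X_e$ is irreducible because $k$ is algebraically closed. By part (2) of the lemma, $(\bb_e)_{e\subseteq\Gamma}$ is a generic point of this product. Hence, for $V\subseteq\Gamma$, the polynomial relation \eqref{relation} holds at every point of $\prod_e\mathcal X_e$.

By part (1), each projection $\mathcal X_e\to\Theta$ is dominant, so its image contains a dense open set. Choose a $k$-point $\theta^0$ of $\Theta$ such that $\theta^0$ and all its translates $\theta^0+\sigma$ by letters lie in each of these images. Choose points $\xi_e$ and $\xi_e^\sigma$ of $\mathcal X_e$ above $\theta^0$ and $\theta^0+\sigma$. For both orderings of $e=\{i,j\}$, put
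\[K^\circ_{ij}=K_{ij}(\xi_e),\qquad K^\sigma_{ij}=K_{ij}(\xi_e^\sigma)-K_{ij}(\xi_e).\]

Let $\mathcal A$ be the lower half of $\Gamma$ and $\mathcal B$ the upper half. For an admissible word $\omega=\sigma_1\cdots\sigma_d$, define a function on $(\mathcal A\times\mathcal B)^{d/2}$ by
\[\Phi_\omega(v_1,\dots,v_d)=\tr(K^{\sigma_1}_{v_1v_2}\cdots K^{\sigma_d}_{v_dv_1})+\tr(K^{\sigma_d}_{v_1v_d}\cdots K^{\sigma_1}_{v_2v_1})-\nu\,\tau(\omega).\]
We claim that $\Phi_\omega$ vanishes when its arguments are distinct. At each edge $e=\{v_r,v_{r+1}\}$ with $\sigma_r\neq\circ$, take the difference of \eqref{relation} between $\xi_e^{\sigma_r}$ and $\xi_e$. Keep every other edge at $\xi_e$. On the left, a Hamiltonian cycle cancels unless it uses all the edges at which a difference is taken. These edges include the path $v_1\cdots v_d$, so only the two traces in $\Phi_\omega$ remain. On the right we obtain $\nu\tau(\omega)$ by Lemma \ref{differences}. This proves the claim.

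Let $\psi(i,v,j)$ consist of the number $1$ and the entries of all products $K^\sigma_{iv}K^{\sigma'}_{vj}$ and $K^{\sigma'}_{jv}K^\sigma_{vi}$. There are at most ten symbols including the blank, so $\psi$ has at most $D$ entries. Each $\Phi_\omega$ is locally linear, by the cyclic invariance of the trace. Lemma \ref{twovertices} gives $a$ and $b$ with $\Phi_\omega(a,b,\dots,a,b)=0$ for all admissible $\omega$. This is \eqref{identity} for $M_\sigma=K^\sigma_{ab}$ and $N_\sigma=K^\sigma_{ba}$. If $\nu=2$, the linear relation $K_{ba}=K_{ab}^*$ holds on all of $\mathcal X_{ab}$, so $N_\sigma=M_\sigma^*$.
\end{proof}

\begin{corollary}\label{criterion}
Fix one of the three cases and one kind of representation. Suppose that matrices as in the conclusion of Proposition \ref{transfer} do not exist for any even $R$, over any field of characteristic zero. Then every representation of that kind of the corresponding polynomial $\Pf_n$, $P_n$, or $T_n$ has total rank $\Omega(n^{2+1/19})$.
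\end{corollary}

\begin{proof}
Let $t$ be the total rank and let $R$ be the least even integer with $R\geq32t/n^2$. Lemma \ref{restrict} and Proposition \ref{transfer} force $2\lfloor n/8\rfloor<c_0R^{19}$. Since $t>(R-2)n^2/32$, the bound follows.
\end{proof}

\section{Determinants of bounded rank}\label{determinants}

It remains to show that the identities \eqref{identity} have no solution. We first recall how traces determine eigenvalues.

\begin{lemma}\label{eigen}
Let $M$ be a $q\times q$ matrix over a field of characteristic zero, and let $\mu$ be a positive integer. If $\tr M^j=\mu$ for $2\leq j\leq q+2$, then the only nonzero eigenvalue of $M$ is $1$, and its algebraic multiplicity is $\mu$.
\end{lemma}

\begin{proof}
The hypothesis says that $\sum_\lambda n_\lambda\lambda^j=0$ for $q+1$ consecutive values of $j$. Here $\lambda$ ranges over $1$ and the nonzero eigenvalues, and $n_\lambda$ is the multiplicity of $\lambda$, reduced by $\mu$ when $\lambda=1$. There are at most $q+1$ terms, so all $n_\lambda$ vanish by the Vandermonde determinant.
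\end{proof}

If an $R\times R$ matrix has $1$ as a simple eigenvalue and has no other nonzero eigenvalue, then its $R$th power is an idempotent of rank one. For such an idempotent $E$ and any matrix $M$, we have $EME=\tr(EM)E$.

\begin{theorem}\label{pfaffian}
For even $n$, every determinantal representation of $\Pf_n$ has total rank $\Omega(n^{2+1/19})$.
\end{theorem}

\begin{proof}
Suppose that \eqref{identity} holds in case $\Pf$ with $\nu=1$. By Example \ref{values}, we have $\tr[\wP]^j+\tr[\wP^\dagger]^j=1$ for $2\leq j\leq 2R+2$. Lemma \ref{eigen}, applied to $[\wP]\oplus[\wP^\dagger]$, shows that one of the two summands is nilpotent. Its $R$th power is then zero.

Both $\omega_1$ and $\omega_1^\dagger$ contain $\wP^R$ as well as $(\wP^\dagger)^R$, so $[\omega_1]=[\omega_1^\dagger]=0$. This contradicts $\tau(\omega_1)=1$, and Corollary \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{main}
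For odd $n$, every determinantal representation of $P_n$ has total rank $\Omega(n^{2+1/19})$.
\end{theorem}

\begin{proof}
Suppose that \eqref{identity} holds in case $P$ with $\nu=1$. By Lemma \ref{eigen}, the only nonzero eigenvalue of $[\wP]\oplus[\wP^\dagger]$ is $1$, with multiplicity two. Since $\tau(\omega_1)\neq0$, the previous proof shows that neither summand is nilpotent. Each therefore has $1$ as a simple eigenvalue, and
\[E=[\wP]^R,\qquad \widetilde E=[\wP^\dagger]^R\]
are idempotents of rank one.

Put $\alpha=\tr(E[\wS])$ and $\beta=\tr(\widetilde E[\wS^\dagger])$. The words $\wP^R\wS$ and $(\wP^R\wS)^2$ are admissible and have value zero. For these words, \eqref{identity} reads
\[\alpha+\beta=0,\qquad\alpha^2+\beta^2=0.\]
Hence $\alpha=\beta=0$, and so $E[\wS]E=0$ and $\widetilde E[\wS^\dagger]\widetilde E=0$. Since $\wP'=\wP$ in case $P$, we obtain
\[[\omega_0]=E[\wS]E\,[e_{11}{\circ}]=0,\qquad[\omega_0^\dagger]=[{\circ}e_{11}]\,\widetilde E[\wS^\dagger]\widetilde E=0.\]
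This contradicts $\tau(\omega_0)=-2$, and Corollary \ref{criterion} applies.
\end{proof}

\begin{corollary}
For every $k\geq2$, the polynomials that have a determinantal representation with all variables of rank at most $k$ are not closed under approximation. Neither are the read-$k$ determinants. In fact, for every $k$ there is a limit of read-twice determinants that belongs to neither class.
\end{corollary}

\begin{proof}
The polynomial $P_n$ is a limit of read-twice determinants by Example \ref{approx}. It has $n^2$ variables, so by Theorem \ref{main} each of its representations has a variable of rank $\Omega(n^{1/19})$.
\end{proof}

In terms of the number of variables $N=n^2$, the approximate total rank of $P_n$ is less than $2N$ and its exact total rank is $\Omega(N^{1+1/38})$.

\begin{corollary}
For every $k$, some read-twice determinant has a factor with no determinantal representation in which all variables have rank at most $k$.
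\end{corollary}

\begin{proof}
Apply Theorem \ref{pfaffian} to the factor $\Pf_n$ of $\det Y=\Pf_n^2$.
\end{proof}

\section{Skew-symmetric representations}\label{skew}

We now turn to the class that contains the Tutte matrix of a graph, in which both the approximating matrices and the exact ones are skew-symmetric.

\begin{theorem}\label{skewmain}
For odd $n$, every Pfaffian representation of $T_n$ has total rank $\Omega(n^{2+1/19})$.
\end{theorem}

\begin{proof}
Suppose that \eqref{identity} holds in case $T$ with $\nu=2$ and $N_\sigma=M_\sigma^*$. Then $[\omega^\dagger]=[\omega]^*$, so $\tr[\omega]=\tau(\omega)$ for every admissible word. By Example \ref{values} and Lemma \ref{eigen}, the matrices $E=[\wP]^R$ and $F=[\wP']^R$ are idempotents of rank one, as are $E^*$ and $F^*$. The word $\omega_1$ and its primed version give
\[\tr(E[\wU]E^*[\wV])=\tr(F[\wU']F^*[\wV'])=1.\]
In particular, $E^*[\wV]E\neq0$ and $F[\wU']F^*\neq0$.

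The word $\wP^R\,\wS\,(\wP')^R\,\wU'\,(\wP'^\dagger)^R\,\wS^\dagger\,(\wP^\dagger)^R\,\wV$ has length $2(4R+4)$ and contains $z$. Hence
\[\tr\bigl(E[\wS]F[\wU']F^*[\wS]^*E^*[\wV]\bigr)=0.\]
Write each of the four idempotents as a column times a row. The trace becomes a product of four scalars, so one of the matrices
\[E[\wS]F,\qquad F[\wU']F^*,\qquad F^*[\wS]^*E^*,\qquad E^*[\wV]E\]
vanishes. The second and fourth do not, and the third equals $(E[\wS]F)^*$. Thus $E[\wS]F=0$, and so $[\omega_0]=E[\wS]F\,[e'_{11}{\circ}]=0$. This contradicts $\tau(\omega_0)=-1$, and Corollary \ref{criterion} applies.
\end{proof}

\begin{corollary}
Consider skew-symmetric matrices $A_0+\sum x_iA_i$ in which every variable has rank at most two. Neither their Pfaffians nor their determinants are closed under approximation. The same holds with any larger constant in place of two.
\end{corollary}

\begin{proof}
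By Example \ref{approx}, the polynomials $T_n$ and $T_n^2$ are limits of such Pfaffians and determinants, respectively. A skew-symmetric matrix with determinant $T_n^2$ has even size and Pfaffian $\pm T_n$. Since $T_n$ has fewer than $2n^2$ variables, Theorem \ref{skewmain} gives a variable of rank $\Omega(n^{1/19})$ in either case.
\end{proof}

\begin{remark}
Pfaffians have algebraic branching programs of polynomial size \cite{MSV}, so $\Pf_n$, $P_n$, and $T_n$ all have determinantal representations of polynomial size. Our results therefore do not decide whether determinants of polynomial size and unrestricted rank are closed under approximation. We have not tried to optimize the exponent $1/19$, which comes from the losses in Lemmas \ref{independence} and \ref{twovertices}.
\end{remark}

\end{document}
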